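# Nonlinear stability of the rational solutions of all orders of the real modified Korteweg–de Vries equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The order-$n$ rational solutions of the focusing real modified Korteweg–de Vries (mKdV) equation arise from the $n$-fold Darboux transformation when all eigenvalues tend to a branch point. We study them under arbitrary small real perturbations of the initial data. For every $m$, the solutions of orders $2m-1$ and $2m$ together form a family that is stable for all time in $L^2$ and in $H^1$. This family is minimal: an arbitrarily small perturbation can carry any member arbitrarily close to any other. Consequently, a rational solution is orbitally stable if and only if its order is two.

**No experiment produces an ideal pulse, so one needs to know what becomes of a wave that is only close to a rational solution. The usual energy methods do not answer this question, because the eigenvalues of such a solution are embedded at the edge of the continuous spectrum. We show that a generic perturbation releases enough of these eigenvalues to account for almost all of the mass. Eigenvalue degeneration, known as a way of constructing rational solutions, then controls every nearby wave at every time.**

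## 1. Introduction

We consider the focusing real mKdV equation $q_t+6q^2q_x+q_{xxx}=0$ on a unit background. The substitution $q=1+v(x-6t,t)$ gives the Gardner form
$$v_t+12vv_x+6v^2v_x+v_{xxx}=0. \tag{1}$$
This equation is globally well posed in $H^1(\mathbb R)$ and preserves higher regularity [15, 16]. It conserves the mass and the energy,
$$M(v)=\int v^2\,dx,\qquad E(v)=\int (v_x^2-4v^3-v^4)\,dx .$$

Rational solutions of low order were found in Refs. [2, 3], and Wronskian formulas are given in Ref. [4]. Xing, Wang, Mihalache, Porsezian and He [1] obtained the order-$n$ solution by a double degeneration of the Darboux eigenvalues. They also proposed observing it by injecting an approximating pulse, and supported this by comparing profiles. We interchange their variables $x$ and $t$, rescale time, and normalize the background to $+1$. The first two solutions are then
$$r_1=-\frac{4}{1+4x^2},\qquad r_2=-2\,\partial_x\arctan\frac{8x^3-6x+96t}{12x^2+3}. \tag{2}$$

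Earlier stability studies concern the algebraic soliton $r_1$. Pelinovsky and Grimshaw [5] and Klaus, Pelinovsky and Rothos [6] showed that perturbations turn its embedded eigenvalue into that of a soliton or a breather. Ling, Liu, Wang and Yang [7] recently used the trajectory $r_2$ to prove that $r_1$ is orbitally unstable. Alejo [8] proved $H^2$ stability of exponentially localized Gardner breathers in a range of parameters. We know of no positive nonlinear stability theorem for rational solutions of Eq. (1).

This leaves two questions. (1) Does a perturbed rational solution stay near rational solutions forever? (2) If so, which ones can it visit?

Let $\mathcal R_m$ be the set of all rational profiles of orders $2m-1$ and $2m$, with arbitrary values of their free parameters (see Sec. 3). Call a set $\mathcal S$ *stable in $H^s$* if for every $\varepsilon>0$ there is $\delta>0$ such that every real $H^1$ solution satisfies
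$$\operatorname{dist}_{H^s}(v(0),\mathcal S)<\delta\quad\Longrightarrow\quad \sup_{t\in\mathbb R}\operatorname{dist}_{H^s}(v(t),\mathcal S)<\varepsilon .$$

**Theorem 1.** *For every $m\ge1$, the set $\mathcal R_m$ is stable in $L^2$ and in $H^1$.*

**Theorem 2.** *Let $r,\tilde r\in\mathcal R_m$ and $\varepsilon>0$. For every sufficiently large $t_*$ there is an $m$-breather solution with $\|v(0)-r\|_{H^1}<\varepsilon$ and $\|v(t_*)-\tilde r\|_{H^1}<\varepsilon$.*

**Corollary 3.** *The set of space and time translates of a rational solution of order $n\ge1$ is stable, in $L^2$ or in $H^1$, if and only if $n=2$.*

The proof draws on the following earlier ideas.

- Removing eigenvalues by Darboux transformations was used to prove stability of nonlinear Schrödinger (NLS) solitons in Refs. [9, 10]. The closest argument is that of Shen, Wu and Yang [11], who remove one eigenvalue approaching the continuous spectrum to treat the algebraic soliton of the derivative NLS equation.
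- Decomposing a wave into distant clusters and reassembling them follows Killip and Visan [12].
- Counting negative squares, and bounding resolvents at spectral points of positive type, come from Krein space theory [13, 14].

The main new steps are an eigenvalue count at a branch point of arbitrary degeneracy (Proposition 9) and a gluing theorem for rational solutions (Proposition 7).

Section 2 sets up the Darboux matrices, and Sec. 3 describes rational solutions and breathers. Section 4 extends the double degeneration to variable seeds. Section 5 counts eigenvalues, Sec. 6 proves the main results, and Sec. 7 discusses them. The gluing theorem is proved in the Appendix.

## 2. Order-$n$ Darboux matrices of the real mKdV equation

From now on $q=1+v$. Let $\sigma_1,\sigma_3$ be the Pauli matrices, $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$, and $Z=\zeta\sigma_3$. A Lax pair for Eq. (1) is $\psi_x=U\psi$, $\psi_t=V\psi$, with
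$$U[q]=Z+qJ,\qquad V[q]=6U-(4\zeta^3+2\zeta q^2)\sigma_3-(4\zeta^2q+q_{xx}+2q^3)J-2\zeta q_x\sigma_1 .$$
Put $A=U[1]$ and $z=k^2=1-\zeta^2$. Then $A^2=-z$ and $V[1]=4zA$. For $|k|<1$ we take $\zeta=\sqrt{1-k^2}$, so the branch point is $k=0$, $\zeta=1$. The vector $e(k)=(1,ik-\zeta)^T$ satisfies $Ae(k)=ike(k)$.

Consider the polynomials $P(\zeta)=\sum c_jZ^j$, where $c_j=a_j+b_jJ$ with $a_j,b_j$ real. They form a ring which has division with remainder and is closed under taking adjugates. Let $\mathcal P_n$ be the affine space of monic elements of degree $n$. For $P\in\mathcal P_n$, $\det P$ is a real monic polynomial of degree $n$ in $z$. For imaginary $\zeta$ we have $P^*P=\det P$. Hence *a bound on the coefficients of $\det P$ gives a bound on those of $P$*.

A *Darboux matrix* from a continuous $q$ to $\tilde q$ is a solution $P(x)\in\mathcal P_n$ of
$$P_x=U[\tilde q]P-PU[q].$$
Comparing coefficients, with $b_{-1}=0$, gives the closed system
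$$\tilde q=(-1)^nq+2b_{n-1},\qquad c_j'=-2b_{j-1}J+\big(\tilde q-(-1)^jq\big)Jc_j . \tag{3}$$
The determinant is independent of $x$, so solutions are global and bounded.

The matrix $P$ maps solutions $\psi$ for $q$ to solutions for $\tilde q$. In particular, if $P\psi$ vanishes at one $x$, it vanishes everywhere. Products of Darboux matrices are Darboux matrices, so a factorization at one $x$ persists for all $x$. The matrix $(-1)^n\operatorname{adj}P$ leads from $\tilde q$ back to $q$.

In all cases below $c_0\neq0$, and we write $c_0=|c_0|e^{\Theta J}$ with $\Theta$ continuous. Equation (3) gives $\Theta'=\tilde q-q$ and $2a_{n-1}'=q^2-\tilde q^2$. Therefore
$$\tilde v-v=\Theta',\qquad \tilde v^2-v^2=-2(a_{n-1}+\Theta)' . \tag{4}$$

Define $h(\psi)=-2\operatorname{Re}(\bar\psi_1\psi_2)$. For real $\zeta$ and a family of real solutions, $h(\psi)=\partial_x\det(\psi,\partial_\zeta\psi)$. For a real solution it follows that
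$$h(P\psi)=(\det P)\,h(\psi)+\partial_x\det(P\psi,P_\zeta\psi). \tag{5}$$

**Real eigenvalues.** Let $\psi=|\psi|(\cos\alpha,\sin\alpha)^T$ be a real solution at $\zeta_1>0$. The factor $T_1=Z+\zeta_1e^{\theta_1J}$ annihilates it when $\theta_1=2\alpha-\pi$. If $P(\zeta_1)\psi=0$, then $T_1$ is a right factor of $P$, by division.

Apply a second factor $T_2=Z+\zeta_1e^{\theta_2J}$. The product $T_2T_1$ has $\Theta=\theta_1+\theta_2$ and $|c_1|=2\zeta_1|\cos(\Theta/2)|$. It is scalar exactly when $\Theta\equiv\pi$, and it is then scalar for all $x$. Otherwise we may take $|\Theta|<\pi$. The equations $\Theta'=2\zeta_1(\sin\theta_2-\sin\theta_1)$ and $(\log|\psi|)'=\zeta_1\cos2\alpha$ then integrate to
$$\tan\frac\Theta2=-\frac{2\zeta_1}{|\psi|^2}\int^x h(\psi). \tag{6}$$
Every choice of the primitive occurs.

**Complex eigenvalues.** Let $\mathbf k=(k_1,\dots,k_m)$ consist of distinct points with $|k_l|<1$ in the open first quadrant. Set
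$$X_{\mathbf k}=\Big\{P\in\mathcal P_{2m}:\ \det P=\prod_l(z-k_l^2)(z-\bar k_l^2)\Big\},$$
and let $X_0$ be the corresponding set with $\det P=z^{2m}$. For $P\in X_{\mathbf k}$, the kernel of $P$ at $k_l$ is spanned by $\gamma_le(k_l)+e(-k_l)$ for some $\gamma_l\in\mathbb{CP}^1$.

The map $P\mapsto\gamma$ is a homeomorphism of $X_{\mathbf k}$ onto $(\mathbb{CP}^1)^m$, depending continuously on $\mathbf k$. Indeed, prescribing the kernels gives $4m$ real linear equations in $4m$ unknowns. A homogeneous solution has a determinant of degree less than $2m$ in $z$ with $2m$ zeros. That determinant vanishes, and so does the solution.

For $m=1$, the values $\gamma=\infty$ and $\gamma=0$ correspond respectively to
$$C^\pm(k)=A^2\pm2(\operatorname{Im}k)A+|k|^2 .$$
A quadratic with $\Theta\equiv\pi$ has determinant $(\zeta^2-|c_0|)^2-|c_1|^2\zeta^2$, whose zeros are real. Thus $|\Theta|<\pi$ on $X_k$. By Eq. (4), a Darboux matrix in $X_k$ that runs from $C^+$ at $-\infty$ to $C^-$ at $+\infty$ raises the mass by
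$$\mu(k)=8\operatorname{Im}k+4\arg\big(|k|^2-1+2i\operatorname{Im}k\big)=4\pi+O(|k|). \tag{7}$$
The opposite passage lowers the mass by $\mu(k)$, and equal limits leave it unchanged.

## 3. The rational and multi-breather solutions of the mKdV equation

Take the seed $q=1$. Write $\phi_xP$ for the solution of Eq. (3) with value $P$ at $x=0$, and write $v_P=\tilde q-1$.

If $\det P=z^n$, we call $v_P$ a *rational profile*. Such a $P$ is a product of $n$ factors $Z+e^{\theta J}$. We call it *reduced* if $P(1)e(0)\ne0$, that is, if $A$ is not a right factor. Since $v_{PA}=v_P$, every rational profile comes from a reduced matrix. The degree of that matrix is the *order*.

This agrees with Ref. [1], up to a constant gauge and the sign of the background. The degenerate matrix there satisfies $P\psi=O(z^n)$ for a seed eigenfunction with $A\psi\neq0$ at $z=0$. It is reduced, because $P=QA$ would give $z^{n-1}A\psi=O(z^n)$.

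**Lemma 4.** *Let $P\in\mathcal P_n$ and $\det P=z^n$.*

1. *$\phi_xP$ is rational in $x$ and tends to $A^n$ as $|x|\to\infty$. For fixed $n$, the profile $v_P$ determines $P$.*
2. *If $P$ is reduced, then $M(v_P)=4\pi\lceil n/2\rceil$. Thus $\mathcal R_m$ consists of the rational profiles of mass $4\pi m$.*
3. *If $P$ is reduced, then $\det$ is a submersion at $P$ from $\mathcal P_n$ to the monic polynomials of degree $n$ in $z$.*
4. *The profiles of order $2m$ are $L^2$-dense in $\mathcal R_m$.*

*Proof.* (1) Let $\Psi$ be the fundamental matrix for $v_P$ with $\Psi(0)=I$. It is entire in $\zeta$ and has determinant one, and
$$(\phi_xP)\,e^{xA}\operatorname{adj}P=z^n\Psi. \tag{8}$$
Divisibility of the left side by $z^n$ is a linear system for the coefficients of $\phi_xP$, with entries polynomial in $x$. If $Q\in\mathcal P_n$ is another solution, then $Q(\phi_xP)^{-1}$ is entire and tends to $I$ at infinity, so $Q=\phi_xP$. Cramer's rule now gives rationality.

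Being bounded, $\phi_xP$ tends to an equilibrium $P_\infty$. By Eq. (4), this equilibrium has $\tilde q=1$, so it commutes with $A$. The singular matrix $P_\infty(1)$ is then a multiple of the nilpotent matrix $A(1)$. Hence $A$ is a right factor, and induction gives $P_\infty=A^n$.

If $v_P=v_Q$, then $R=\operatorname{adj}(\phi_xQ)\,\phi_xP$ solves $R_x=[A,R]$ and tends to $z^n$. For real $k\neq0$ it is periodic in $x$, hence constant. Thus $P=Q$.

(2) The case $n=0$ is trivial. For $n=1$ we have $\Theta'=2\sin\Theta-2$ with $\Theta\not\equiv\pi/2$. So $\Theta$ drops by $2\pi$, and Eq. (4) gives mass $4\pi$.

For $n\geq2$ write $P=T_2T_1Q$, where $Q$ is reduced. Let $\psi$ be the real solution at $\zeta=1$ annihilated by $T_1$. The bounded solution $(\phi_xQ)(1)e(0)$ is not annihilated, so its Wronskian with $\psi$ is nonzero. Hence $|\psi|$ is bounded below.

By (1), $T_1$ and $T_2$ tend to $A$ at both ends. Therefore $h(\psi)/|\psi|^2\to1$, and the primitive in Eq. (6) tends to $\pm\infty$ as $x\to\pm\infty$. The product $T_2T_1$ is not scalar, since $P(1)\neq0$, but its limits are scalar. Its angle therefore runs from $\pi$ to $-\pi$, which adds $4\pi$ to the mass.

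(3) The differential $R\mapsto\operatorname{tr}(R\operatorname{adj}P)$ is $\mathbb R[z]$-linear on the whole ring. Since $P(1)\ne0$ and $R(1)$ can be any real matrix, some value of it is nonzero at $z=0$. It is therefore onto modulo $z^n$. Replacing $R$ by its remainder on right division by $P$ does not change the value modulo $z^n$.

(4) Let $Q$ be reduced of degree $2m-1$, and let $T=Z+e^{\theta J}\to A$ with $T\ne A$. The nonzero vector $T(1)e(0)$ spans the range of $T(1)$, which tends to $\mathbb Re(0)$. Hence $QT$ is eventually reduced. The profiles $v_{QT}$ converge locally to $v_Q$ and have the same mass, so they converge in $L^2$. ∎

By the classical Darboux theorem [17], the time evolution is obtained by replacing $e^{xA}$ with $e^{(x+4zt)A}$ in the divisibility condition (8). The resulting matrix is rational in $(x,t)$. For $n=2$, take $\psi=(\frac12+x-x_0,\frac12-x+x_0)^T$ in Eq. (6). This shows that the profiles of order two are exactly the space and time translates of $r_2$.

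On $X_{\mathbf k}$, the space and time flows are
$$\gamma_l\mapsto\gamma_l\,e^{2ik_lx+8ik_l^3t}. \tag{9}$$
Factor $P\in X_{\mathbf k}$ into quadratics. Inductively, each factor tends at both ends to one of the matrices $C^\pm$, and these preserve the eigendirections of $A$. So the $l$-th factor runs from $C^+$ to $C^-$ if $\gamma_l\in\mathbb C^*$, and has equal limits otherwise. Thus
$$M(v_P)=\sum_{l:\ \gamma_l\in\mathbb C^*}\mu(k_l). \tag{10}$$
When all $\gamma_l\in\mathbb C^*$, the solution is an *$m$-breather*.

**Lemma 5.** *For $P$ in a bounded subset of $\mathcal P_n$, we have $\|v_P\|_{H^2}\le C\|v_P\|_{L^2}$.*

*Proof.* By Eq. (3), $\partial_x^jv_P=p_j(\phi_xP)$ for polynomials $p_j$. By Hilbert's basis theorem, some $p_N$ with $N\ge3$ lies in the ideal generated by its predecessors. The orbits are uniformly bounded, so $|\partial^Nv_P|\le C\sum_{j<N}|\partial^jv_P|$. Interpolation gives $\|v_P\|_{H^N(I)}\le C\|v_P\|_{L^2(I)}$ on each unit interval $I$. Now sum the squares. ∎

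## 4. The double degeneration with a variable seed

We now allow the eigenvalues to approach the branch point in any manner, with arbitrary phases and a nonconstant seed. Convergence is obtained on the whole line.

**Proposition 6.** *Let $w_\nu$ be continuous and tend to zero in $L^2$. Let $P_\nu(x)\in\mathcal P_{2m}$ be Darboux matrices from $1+w_\nu$ to $1+v_\nu$, with $\det P_\nu\to z^{2m}$ and $M(v_\nu)\to4\pi m$. Then, along a subsequence, there are mutually diverging centres $y_\nu^1<\dots<y_\nu^N$ such that*
$$P_\nu(y^j_\nu)\to Q^j\in X_0,\qquad r^j:=v_{Q^j}\in\mathcal R_{m_j},\qquad \sum_j m_j=m,$$
$$\Big\|v_\nu-\sum_jr^j(\cdot-y^j_\nu)\Big\|_{L^2}\to0 .$$

*Proof.* The matrices $P_\nu(x)$ are uniformly bounded, and Eq. (3) is affine in the seed. So if $P_\nu(y_\nu)\to Q$, Gronwall's inequality gives $v_\nu(\cdot+y_\nu)\to v_Q$ in $L^2_{\rm loc}$.

Each limit $Q\ne A^{2m}$ carries mass at least $4\pi$. There can therefore be at most $m$ mutually diverging sequences with such limits. Choose a subsequence on which their number is maximal. Then
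$$\lim_{L\to\infty}\ \limsup_{\nu\to\infty}\ \sup\big\{|P_\nu(x)-A^{2m}|:\ |x-y_\nu^j|\ge L\text{ for all }j\big\}=0,$$
since otherwise another centre could be added.

It follows that $a_{2m-1}+\Theta$ has small oscillation on each of the $N+1$ intervals outside these windows. By Eq. (4), the mass of $v_\nu$ outside the windows tends to zero in the same double limit. Together with local convergence, this proves the proposition. ∎

The separated clusters can be reassembled into a single rational profile. The proof is given in the Appendix.

**Proposition 7.** *Let $r^j\in\mathcal R_{m_j}$ for $1\le j\le N$, and let $m=\sum m_j$. As $\min_j(y_{j+1}-y_j)\to\infty$,*
$$\operatorname{dist}_{L^2}\Big(\sum_jr^j(\cdot-y_j),\ \mathcal R_m\Big)\to0 .$$

## 5. The eigenvalues of a perturbed rational solution

Let $v\in L^2$ be continuous and vanish at infinity. A point $k$ with $|k|<1$, $\operatorname{Im}k>0$ and $\operatorname{Re}k\ge0$ is an *eigenvalue* if $\psi_x=U\psi$ has a nonzero $L^2$ solution. Since $U$ tends to the hyperbolic matrix $A$, this solution decays exponentially [18]. As $x\to\pm\infty$, its direction tends to that of $e(\pm k)$, and $(\log|\psi|)'\to\mp\operatorname{Im}k$.

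We call the eigenvalue *negative* if $\operatorname{Re}k>0$, or if $k$ is imaginary and $\int h(\psi)<0$.

**Lemma 8.** *Negative eigenvalues are conserved by $H^\infty$ solutions of Eq. (1). If $k$ is a negative eigenvalue of $v$, there is a quadratic Darboux matrix with determinant $(z-k^2)(z-\bar k^2)$ for which*
$$M(\tilde v)=M(v)-4\pi+O(|k|),$$
*with an absolute implied constant. The function $\tilde v$ is continuous, vanishes at infinity, and retains all the other negative eigenvalues.*

*Proof.* Evolve the eigenfunction by $\psi_t=V\psi$. Since $V$ is bounded, it remains an exponentially decaying eigenfunction. For real $\zeta$ we have $\partial_th(\psi)=\partial_x\det(\psi,V_\zeta\psi)$, so $\int h(\psi)$ is conserved.

If $\operatorname{Re}k>0$, use the matrix in $X_k$ that annihilates $\psi$. It runs from $C^-$ to $C^+$, so Eq. (7) applies.

If $k=i\kappa$, use Eq. (6) with the primitive vanishing at $-\infty$. At that end $h(\psi)/|\psi|^2\to1/\zeta$, and l'Hôpital's rule gives $\tan(\Theta/2)\to-1/\kappa$. At the other end, negativity gives $\tan(\Theta/2)\to+\infty$. So $\Theta$ increases by $2\pi-2\arctan\kappa$, and both limits of $a_1$ are $O(\kappa)$. Equation (4) gives the change of mass.

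In both cases the matrix has limits at $\pm\infty$. Thus $\Theta$ and $\Theta'$ converge, which forces $\tilde v-v\to0$. At any other eigenvalue the matrix is bounded and invertible, so it carries eigenfunctions to eigenfunctions. If that eigenvalue is imaginary, the determinant there is positive, and Eq. (5) preserves the sign of $\int h$. ∎

For $v\in C_c^\infty$, let $\psi_\pm$ be the solutions equal to $e^{\pm ikx}e(\pm k)$ near $\pm\infty$, and let $W=\det(\psi_-,\psi_+)$. These are analytic in $|k|<1$. The zeros of $W$ in the upper half-disc are the eigenvalues $k$ and their mirror images $-\bar k$. For real $k\ne0$, Wronskians give
$$\psi_-=a\bar\psi_++b\psi_+,\qquad W=2ika,\qquad |a|^2-|b|^2=1. \tag{11}$$

Call $v\in C_c^\infty$ *generic* if $W(0)\neq0$ and all zeros of $W$ in $|k|\le\frac12$ are simple. Generic functions are dense in $H^1$. To see this, replace $v$ by $v+s\varphi$, so that $\partial_sW=\int\varphi\,\psi_+^T\psi_-$. At a zero of $W$ the two solutions are proportional. Also $\psi^T\psi\not\equiv0$, because its derivative is $2\zeta(\psi_1^2-\psi_2^2)$. So one real $\varphi\in C_c^\infty$ makes $\partial_sW\neq0$ at each of the finitely many zeros. Near each of them, $W=0$ is the graph of a nonconstant analytic function $s(k)$. For small $s\ne0$, the zeros have therefore moved and become simple.

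**Proposition 9.** *For $m\geq1$ and $0<\eta<\frac12$ there is $\delta>0$ with the following property. Every generic $v$ with $\operatorname{dist}_{L^2}(v,\mathcal R_m)<\delta$ has at least $m$ distinct negative eigenvalues in $|k|<\eta$.*

*Proof.* Let $v_\nu$ be generic, with $\|v_\nu-r_\nu\|_{L^2}\to0$ and $r_\nu\in\mathcal R_m$. It suffices to prove the conclusion along a subsequence.

Define
$$G_v(x,y;k)=\psi_+(x)\psi_-(y)^T/W\quad(x>y),\qquad G_v(y,x;k)=G_v(x,y;k)^T .$$
Its jump at $x=y$ is $-J$, so $G_vJ$ is the kernel of $(\partial_x-U)^{-1}$. Since the jump is antisymmetric, $u^TG_v(y,y;k)u$ is well defined. For $r=v_P$ with $P\in X_0$, use the same formula with
$$\psi_\pm=(\phi_xP)\,e^{\pm ikx}e(\pm k),\qquad W=2ik\det P .$$
Let $\Gamma$ be the upper semicircle from $-\eta$ to $\eta$. Uniformly in $r\in\mathcal R_m$ and $k\in\Gamma$,
$$|G_r(x,y;k)|\le Ce^{-|x-y|\operatorname{Im}k}. \tag{12}$$

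*Step 1: comparison on $\Gamma$.* On each compact subarc of the open arc, Eq. (12) and the Neumann series show that $v_\nu$ eventually has no eigenvalue. They also give $\sup_{x,y}|G_{v_\nu}-G_{r_\nu}|\to0$ there.

For the endpoints, put $\zeta_0=\sqrt{1-\eta^2}$. A real background solution $\chi=\operatorname{Re}(\beta e^{i\eta x}e(\eta))$ is periodic, and $h(\chi)$ has mean $\zeta_0|\beta|^2$. Let $\psi=(\phi_xP)\chi$. Equation (5) and compactness of $X_0$ give, on any interval $I$,
$$\int_Ih(\psi)\ge(\eta^{4m}\zeta_0|I|-C)|\beta|^2 .$$
Hence there are $L,c>0$ such that
$$\int_Ih(\psi)\ge c\sup_I|\psi|^2\qquad\text{whenever }|I|=L. \tag{13}$$
Splitting into real and imaginary parts extends this to complex solutions. By Gronwall's inequality it persists, with a smaller $c$, for $\zeta$ near $\zeta_0$ and all potentials sufficiently $L^2$-close to $\mathcal R_m$.

Every solution satisfies $\partial_x\operatorname{Im}(\bar\psi_1\psi_2)=(\operatorname{Im}\zeta)\,h(\psi)$. So Eq. (13) excludes eigenvalues with nonreal $\zeta$ near $\zeta_0$. Apply the same identity to a column $g$ of $G(\cdot,y)$, tiling both half-lines from $y$ by intervals of length $L$. Only the jump contributes, so
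$$c\,|\operatorname{Im}\zeta|\sup|g|^2\le C\sup|g| .$$
Thus $|G_{v_\nu}|\le C/|\operatorname{Im}\zeta|$ near the ends of $\Gamma$, where $|\eta^2-k^2|\le C|\operatorname{Im}\zeta|$. Dominated convergence yields
$$\int_\Gamma|\eta^2-k^2|\,\sup_{x,y}|G_{v_\nu}-G_{r_\nu}|\,|dk|\to0. \tag{14}$$

*Step 2: a quadratic form that counts eigenvalues.* Fix points $y_j$ and real vectors $u_j$. For a tuple $f=(f_j)$ of real polynomials, set
$$H_v(f)=\sum_{j,l}\int_\Gamma(\eta^2-k^2)f_j(k^2)f_l(k^2)\,u_j^TG_v(y_j,y_l;k)u_l\;ik\,dk .$$
This is real, because $G(-\bar k)=\overline{G(k)}$. For $v=v_\nu$, deform $\Gamma$ to $[-\eta,\eta]$. For real $k$, Eq. (11) gives
$$ik\,[G(x,y;k)-G(x,y;-k)]=\frac{2k^2}{|W|^2}\sum_\pm\psi_\pm(x)\psi_\pm(y)^* .$$
So the segment contributes a nonnegative form.

At a pole we have $\psi_+=\beta\psi_-$. The residue is a multiple of $\ell(f)^2$, where $\ell(f)=\sum_jf_j(k^2)u_j^T\psi_-(y_j)$. A pair $k,-\bar k$ contributes the real part of a square, which has at most one negative direction.

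At $k=i\kappa$, the identity $h=\partial_x\det(\psi,\partial_\zeta\psi)$ gives $W'(k)=(\beta k/\zeta)\int h(\psi_-)$. The contribution is then
$$2\pi\zeta(\eta^2+\kappa^2)\,\ell(f)^2\Big/\!\int h(\psi_-),$$
with $\ell$ real. Therefore the negative index of $H_{v_\nu}$ is at most the number of negative eigenvalues in $|k|<\eta$.

*Step 3: $m$ negative directions.* Apply Proposition 6 to $r_\nu$ with $w_\nu=0$, and take $y_j=y_\nu^j$. Let $P^j$ be the reduced matrix of $r^j$, of degree $n_j$. Choose $u_j$ with $u_j^TP^j(1)e(0)\ne0$. By Eq. (12) the off-diagonal terms of $H_{r_\nu}$ tend to zero. Using Eq. (14), we obtain $H_{v_\nu}(f)\to\frac12\sum_j\Lambda_j(f_j)$, where
$$\Lambda_j(f)=\int_\Gamma\frac{B_j(k)f(k^2)^2}{k^{2n_j}}\,dk,\qquad B_j=(\eta^2-k^2)\big(u_j^TP^je(k)\big)\big(u_j^TP^je(-k)\big).$$
The function $B_j$ is analytic, nonnegative on $[-\eta,\eta]$, and positive at $0$.

Write $n=n_j$. For real polynomials $p(z)$ and $S(z)$, with $\deg p<m_j$, Cauchy's theorem gives
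$$\Lambda_j\big(p\,(1-z^nS)\big)=\Lambda_j(p)+\int_{-\eta}^{\eta}B_j\,p^2\,(z^nS^2-2S)\,dk. \tag{15}$$
If we substitute $S=(z^n+\epsilon)^{-1}$ in the right side, it is at most
$$\Lambda_j(p)-\int_{-\eta}^{\eta}\frac{B_j(k)\,p(k^2)^2}{k^{2n}+\epsilon}\,dk .$$
For $p\neq0$, the numerator vanishes at $0$ to order at most $4(m_j-1)\le2n-2$. So this expression decreases to $-\infty$ as $\epsilon\downarrow0$. By monotonicity and compactness, one $\epsilon$ makes it negative on the whole unit sphere of polynomials $p$.

Now approximate $(z^n+\epsilon)^{-1}$ uniformly on $[0,\eta^2]$ by a polynomial $S$. Equation (15) gives an $m_j$-dimensional space on which $\Lambda_j$ is negative definite. Hence $H_{v_\nu}$ is eventually negative definite on a fixed space of dimension $\sum m_j=m$. Step 2 completes the proof. ∎

## 6. The stability of the rational solutions

**Proof of Theorem 1 in $L^2$.** Take solutions $v_\nu$ with $\operatorname{dist}_{L^2}(v_\nu(0),\mathcal R_m)\to0$, and arbitrary times $t_\nu$. It suffices to show that $\operatorname{dist}_{L^2}(v_\nu(t_\nu),\mathcal R_m)\to0$ along a subsequence. By density and continuous dependence up to time $t_\nu$, we may assume that each $v_\nu(0)$ is generic.

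Proposition 9 supplies $m$ distinct negative eigenvalues of $v_\nu(0)$, all tending to zero. By Lemma 8 they are negative eigenvalues of $v_\nu(t_\nu)$, and we can remove them one after another. The resulting function $w_\nu$ satisfies
$$M(w_\nu)=M(v_\nu)-4\pi m+o(1)\to0 .$$
The adjugate of the product of the $m$ quadratic factors is a Darboux matrix from $1+w_\nu$ to $1+v_\nu(t_\nu)$. Its determinant tends to $z^{2m}$. Propositions 6 and 7 now give the conclusion. ∎

**Proof of Theorem 2.** By Lemmas 4(4) and 5, we may assume that $r$ and $\tilde r$ have order $2m$. Write $r=v_P$. Lemma 4(3) gives $P_{\mathbf k}\in X_{\mathbf k}$ with $P_{\mathbf k}\to P$ as $\mathbf k\to0$.

The corresponding profiles converge locally to $r$, and their masses are at most $4\pi m+o(1)$ by Eq. (10). So they converge in $L^2$, and then in $H^1$ by Lemma 5. Equation (10) also shows that all their coordinates eventually lie in $\mathbb C^*$. The same holds for $\tilde r$.

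Fix small distinct $k_l$ on the ray $\arg k=\pi/3$. Choose $\gamma,\tilde\gamma\in(\mathbb C^*)^m$ whose profiles lie within $\varepsilon/2$ of $r$ and $\tilde r$, respectively. Since $k_l^3$ is real, for large $t_*$ there are $\hat k_l=k_l+O(1/t_*)$ with
$$e^{8i\hat k_l^3t_*}=\tilde\gamma_l/\gamma_l .$$
By Eq. (9), the $m$-breather with eigenvalues $\hat{\mathbf k}$ and initial coordinates $\gamma$ has coordinates $\tilde\gamma$ at time $t_*$. For fixed coordinates the profile is $H^1$-continuous in $\mathbf k$, by local continuity, Eq. (10) and Lemma 5. This proves the theorem. ∎

**Proof of Theorem 1 in $H^1$.** Theorem 2 and conservation of energy show that $E$ is constant on $\mathcal R_m$. By Lemma 5, $\mathcal R_m$ is bounded in $H^2$.

Suppose $\operatorname{dist}_{H^1}(v_\nu(0),\mathcal R_m)\to0$. The $L^2$ result gives $v_\nu(t_\nu)=r_\nu+g_\nu$, with $r_\nu\in\mathcal R_m$ and $g_\nu\to0$ in $L^2$. The conservation laws bound $g_\nu$ in $H^1$, so it also tends to zero in $L^3$ and $L^4$. Hence
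$$o(1)=E(v_\nu)-E(r_\nu)=\|g_\nu'\|_{L^2}^2-2\int r_\nu''g_\nu+o(1),$$
and $g_\nu\to0$ in $H^1$. ∎

**Proof of Corollary 3.** Let $m=\lceil n/2\rceil$. By Theorems 1 and 2, the set $\mathcal O$ of translates is stable exactly when it is dense in $\mathcal R_m$.

For $n=2$, $\mathcal O$ contains all profiles of order two, so it is dense by Lemmas 4(4) and 5. For $n=1$, it is a closed proper subset of $\mathcal R_1$.

Now let $m\ge2$. By compactness of $X_0$ and Lemma 4(1), convergence of profiles implies convergence of their matrices. The matrices of $\mathcal O$ depend rationally on $(x,t)$, so their closure is a semialgebraic set of dimension at most two. By Lemma 4(3), the reduced matrices in $X_0$ form a manifold of dimension $2m>2$. Thus $\mathcal O$ is not dense. ∎

## 7. Summary and discussion

The rational solutions of the real mKdV equation fall into families $\mathcal R_m$ of mass $4\pi m$. We have shown that each family is stable for all time, and that its nonempty stable subsets are exactly its dense subsets. For $m=1$ this determines the full extent of the instability found in Refs. [5–7]: a perturbed algebraic soliton can follow the excursion of $r_2$, but it always stays near the profiles of $r_2$.

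The results also bear on the observation protocol of Ref. [1]. Within the mKdV model, any $H^1$ pulse that is sufficiently $L^2$-close to a rational profile remains close to rational profiles of the same mass, however long it propagates. Its free parameters can drift, and it can pass between orders $2m-1$ and $2m$.

The proof uses compactness and gives no rate for $\delta$ in terms of $\varepsilon$. It covers real perturbations only, and it does not address asymptotic stability.

## 8. Appendix

We prove Proposition 7 by a degree argument. By Lemma 4(4), we may assume $r^j=v_{P^j}$ with $P^j$ reduced of degree $2m_j$. Put
$$S_j=A^{2(m-m_j)},\qquad Q^j=P^jS_j\in X_0,\qquad \rho=\min_j(y_{j+1}-y_j).$$

*The equations.* By Lemma 4(3), there are affine maps $\tau_j:\mathcal P_{2m}\to\mathbb R^{2m_j}$, with $\tau_j(Q^j)=0$, such that $P\mapsto(\det P,\tau_j(PS_j))$ is a chart of $\mathcal P_{2m_j}$ near $P^j$. Choose closed balls $K_j$ centred at $Q^j$ so small that:

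- (a) $PS_j\in K_j$ implies that $P$ lies in this chart;
- (b) $\int v_Q^2>4\pi m_j-1$ for all $Q\in K_j$.

Condition (b) can be met by continuity on a large bounded interval. Define
$$F(P)=\big(\tau_j(\phi_{y_j}P)\big)_j\in\mathbb R^{2m},$$
$$\Sigma(\mathbf k,y)=\{P\in X_{\mathbf k}:\ F(P)=0,\ \phi_{y_j}P\in K_j\text{ for all }j\}.$$

We claim that, with $\mathbf k=0$ allowed,
$$\phi_{y_j}P\to Q^j\quad\text{uniformly for }P\in\Sigma(\mathbf k,y),\quad\text{as }\mathbf k\to0,\ \rho\to\infty. \tag{16}$$
Take simultaneous limit points $\tilde Q^j\in X_0\cap K_j$. By (b) and Lemma 4(2), their masses are at least $4\pi m_j$. By Eq. (10), or by Lemma 4(2) when $\mathbf k=0$, these masses sum to at most $4\pi m$. So each equals $4\pi m_j$. Hence $\tilde Q^j=\tilde PS_j$ with $\det\tilde P=z^{2m_j}$. Condition (a) and $\tau_j(\tilde Q^j)=0$ force $\tilde P=P^j$, which proves Eq. (16).

Orient $X_{\mathbf k}$ as $(\mathbb{CP}^1)^m$, and let $\Omega$ be its open subset where $\phi_{y_j}P\in\operatorname{int}K_j$ for all $j$. By Eq. (16), there is $\rho_0$ such that the compact set $\Sigma$ lies in $\Omega$ for all small $\mathbf k$ and all $\rho>\rho_0$. By homotopy invariance, the Brouwer degree $d=\deg(F,\Omega,0)$ is independent of $y$ in this range. We compute it by fixing a small $\mathbf k$ and letting $\rho\to\infty$.

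*The local pieces.* Fix small closed balls $D_j\subset\mathbb R^{2m_j}$ centred at zero, independent of $\mathbf k$. For $I\subset\{1,\dots,m\}$ with $|I|=m_j$, let $P_I(\xi)\in X_{\mathbf k_I}$ be the point of the $j$-th chart with coordinate $\xi\in D_j$. We choose $D_j$ so that $P_I(\xi)S_j$ stays in a compact subset of $\operatorname{int}K_j$ for all small $\mathbf k$.

By (b) and Eq. (10), all coordinates $\gamma_l$ of $P_I(\xi)$ lie in $\mathbb C^*$. The embedding $\xi\mapsto\gamma$ has an orientation sign $\epsilon_j$. This sign does not depend on $I$, because the space of ordered $m_j$-tuples of distinct points in a small quarter-disc is connected.

For an ordered partition $(I_1,\dots,I_N)$ of $\{1,\dots,m\}$ with $|I_j|=m_j$, set
$$C_j=\prod_{i<j}\prod_{l\in I_i}C^-(k_l)\ \prod_{i>j}\prod_{l\in I_i}C^+(k_l).$$
Define $\iota:\prod D_j\to X_{\mathbf k}$ by requiring that $\phi_{y_j}\iota(\xi)$ and $P_{I_j}(\xi_j)C_j$ have the same coordinates $\gamma_l$ for $l\in I_j$. Right multiplication by $C_j$ and the flow (9) multiply these coordinates by nonzero complex constants. Permuting complex coordinates also preserves orientation. Thus $\iota$ is an embedding with sign $\prod\epsilon_j$, the same for every partition.

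By Eq. (9), $\phi_{y_j}\iota(\xi)\to P_{I_j}(\xi_j)C_j$ uniformly as $\rho\to\infty$. Moreover, $C_j\to S_j$ as $\mathbf k\to0$. So for small fixed $\mathbf k$ and large $\rho$, the image of $\iota$ lies in $\Omega$, and $F\circ\iota$ is uniformly close to the identity. Each partition therefore contributes $\prod\epsilon_j$ to $d$. By Eq. (9), different partitions have disjoint images for large $\rho$.

*There are no other zeros.* Take $P_\nu\in\Sigma(\mathbf k,y_\nu)$ with $\rho_\nu\to\infty$. Pass to limits $\tilde Q^j\in X_{\mathbf k}$ of their translates to the $N$ centres. By (b) and Eq. (10), at least $m_j$ coordinates of $\tilde Q^j$ lie in $\mathbb C^*$. By Eq. (9), no index can do so for two values of $j$.

These indices therefore form a partition as above, and $\tilde Q^j=\tilde P^jC_j$ with $\tilde P^j\in X_{\mathbf k_{I_j}}$. If $\mathbf k$ was chosen small enough, Eq. (16) puts $\tilde P^j$ in the $j$-th chart, with coordinate interior to $D_j$. So $P_\nu$ eventually lies in the image of the corresponding $\iota$. We conclude that
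$$d=\pm\frac{m!}{m_1!\cdots m_N!}\ne0 .$$

*Conclusion.* The set $\Sigma(\mathbf k,y)$ is thus nonempty for all small $\mathbf k$ and all $\rho>\rho_0$. Fix $y$ and let $\mathbf k\to0$. Compactness gives some $P_y\in\Sigma(0,y)$.

By Eq. (16), $v_{P_y}(\cdot+y_j)\to r^j$ locally uniformly as $\rho\to\infty$. These limits have total mass $4\pi m$, while $M(v_{P_y})\le4\pi m$. Hence $v_{P_y}\in\mathcal R_m$ for large $\rho$, and
$$\Big\|v_{P_y}-\sum_jr^j(\cdot-y_j)\Big\|_{L^2}\to0 .$$
∎
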